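# A short proof of the invariance of Oblomkov–Rozansky link homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oblomkov and Rozansky attach to a braid $\beta$ a two-periodic complex $\mathbb S_\beta$ on the free nested Hilbert scheme. They prove that the hypercohomology of $\mathbb S_\beta\otimes\Lambda^\bullet\mathcal B$ is a triply graded invariant of the closure of $\beta$. We give a short proof of their theorem. Each crossing is replaced by a line bundle on a smooth correspondence. The cubic braid relation then follows from the normality of the cone $z_1z_2=z_3z_4$, and the Markov moves follow from the cohomology of line bundles on a projective space.

## 1. Introduction

### 1.1. Motivation

Several conjectures, among them those of [ORS] and [GNR], express triply graded link homology through sheaves on Hilbert schemes of points. In [OR] Oblomkov and Rozansky constructed a link homology of this form.

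Their proof of invariance is long. It develops matrix factorizations that are equivariant up to homotopy, with extension lemmas and induction functors. It checks the braid relations by Chevalley–Eilenberg computations on two and three strands, and it treats the Markov moves by row operations and a spectral sequence. The lectures [O] follow the same route, and the comparison with Khovanov–Rozansky homology in [OR2] builds on it. The braid relations can also be imported from [R, BR] through the functor of [AK]. That moves part of the work into those papers and leaves the Markov moves to be done.

The proof below uses none of these results. Apart from textbook algebraic geometry, its inputs are Markov's theorem and the existence of derived functors for factorizations.

### 1.2. Main result

Let $V=\mathbb C^n$, let $B\subset\mathrm{GL}(V)$ be the group of upper triangular matrices, and let $\mathfrak n\subset\mathfrak b$ be the strictly upper triangular and the upper triangular matrices. Call $(X,Y,v)$ *stable* if $\mathbb C\langle X,Y\rangle v=V$. The free nested Hilbert scheme is
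$$\mathrm{Hilb}^{free}_{1,n}=\{(X,Y,v)\in\mathfrak b\times\mathfrak n\times V\ \text{stable}\}/B .$$
A torus $T_{sc}=\mathbb C^*\times\mathbb C^*$ acts on it, so that the entries of $X$ have degree $q^2$ and those of $Y$ have degree $q^{-2}t^2$. Put $\Lambda^k\mathcal B=t^{-k}\Lambda^kV^*$. The shift records that [OR] gives the vectors of $V$ degree $t$.

For $\beta\in\mathfrak{Br}_n$ let $\mathbb S_\beta$ be the two-periodic complex of [OR]; it is constructed in Sections 3 and 6.2. Set
$$\mathbb H^k(\beta)=\mathbb H(\mathrm{Hilb}^{free}_{1,n},\ \mathbb S_\beta\otimes\Lambda^k\mathcal B).$$
This is a $(q,t)$-graded space, taken to be zero unless $k\in\{0,\dots,n\}$. Write $\mathrm{wr}(\beta)$ for the writhe.

**Theorem 1.1** (Oblomkov–Rozansky). *Up to isomorphism, the triply graded space*
$$\mathcal H(\beta)=\bigoplus_{k\in\mathbb Z}\mathcal H^k(\beta),\qquad \mathcal H^k(\beta)=q^{\,n-\mathrm{wr}(\beta)}\,\mathbb H^{(k-\mathrm{wr}(\beta)+n-1)/2}(\beta),$$
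*depends only on the isotopy class of the closure of $\beta$.*

We also recover their description of the Euler characteristic. Let $\mathcal H^{i,j,k}\subset\mathcal H^k$ be the part of degree $q^it^j$.

**Theorem 1.2** (Oblomkov–Rozansky). *The series $\chi=\sum(-1)^jq^ia^k\dim\mathcal H^{i,j,k}$ is the HOMFLY-PT invariant, normalized by*
$$a^{-1}\chi(L_+)-a\,\chi(L_-)=(q^{-1}-q)\,\chi(L_0),\qquad \chi(\text{unknot})=\frac{1-a^2}{q^{-1}-q}.$$

We work in the usual derived category of equivariant factorizations, in place of the Chevalley–Eilenberg model of [OR]. We also fix all degree shifts, which [OR] records only in part. With these choices the normalization printed in [OR, Theorem 1.1] holds exactly. Section 3.4 matches the two sets of definitions.

### 1.3. Braids and matrix factorizations

Four observations make the proof short.

1. A crossing comes from a rank one Koszul factorization, so it is a line bundle on either of two divisors. One divisor keeps $Y$ fixed, which gives invariance under conjugation. The other is a smooth correspondence $Z_i$, which we use for everything else.
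2. Composing the correspondences $Z_i$ is a computation with ordinary coherent sheaves.
3. The two triple products in the cubic relation are normal and have the same image. Both therefore push forward to the normalization of that image, whose equations are never needed.
4. The closure of one crossing is an excess intersection. The Markov moves then require only the homology of one Koszul complex.

The correspondences $Z_i$ and their braid relations are due to Riche [R] and Bezrukavnikov–Riche [BR]. A related action in type A was found by Khovanov and Thomas [KhT]. Section 4.2 is the standard flop computation, also found in [R, BR]. The use of iterated fibre products in Section 5 follows Riche, who goes on to prove that their image is normal; observation 3 avoids that step.

Letting such kernels act on factorizations is the idea of Arkhipov and Kanstrup [AK]. Bezrukavnikov and Kanstrup have announced work relating that action to link invariants. The cyclic symmetry of the closure is from [OR]. So is the idea of deducing the Markov moves from a tower of projective bundles, which also appears in [GNR].

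### 1.4. Structure of the paper

Section 2 fixes notation and proves two general lemmas. Section 3 turns crossings into correspondences. Sections 4 and 5 prove the braid relations. Theorem 1.1 is proved in Section 6 and Theorem 1.2 in Section 7.

## 2. Basic spaces and matrix factorizations

### 2.1. Notations, conventions

Put $G=\mathrm{GL}(V)$, $\mathfrak g=\mathfrak{gl}(V)$ and $d=\binom n2$. For a full flag $F=(F_1\subset\dots\subset F_n=V)$, let $\mathfrak b_F$ be its stabilizer in $\mathfrak g$ and $\mathfrak n_F$ the nilradical of $\mathfrak b_F$. We use the line bundles
$$L_i=F_i/F_{i-1},\qquad \omega=\det(\mathfrak g/\mathfrak b_F),$$
and write their tensor products multiplicatively. Let
$$\tilde{\mathfrak g}=\{(X,F):X\in\mathfrak b_F\},\qquad \tilde{\mathcal N}=\{(Y,F):Y\in\mathfrak n_F\},$$
$$\mathrm{St}=\{(X,F,F'):X\in\mathfrak b_F\cap\mathfrak b_{F'}\}.$$
The eigenvalue of $X$ on $L_i$ is $x_i$. Primes refer to further flags, as in $L'_i$ and $x'_i$.

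All sheaves and maps are $G\times T_{sc}$-equivariant. The sheaf $q^it^j\mathcal F$ is $\mathcal F$ with all degrees raised by $q^it^j$. Functions have even $t$-degree, so every sheaf is the sum of an even and an odd part.

### 2.2. Matrix factorizations: two lemmas

Let $M$ be a smooth quasi-projective variety and $W$ a $G$-invariant function on it of degree $t^2$. A *factorization* of $W$ is a quasi-coherent sheaf with an operator $D$ of degree $t$ such that $D^2=W$. Factorizations form an abelian category. The category $\mathrm{MF}(M,W)$ is their homotopy category modulo the totalizations of short exact sequences. Its shift $[-1]$ is $t$.

For $W=0$ a factorization is a two-periodic complex. Its hypercohomology is $(q,t)$-graded, with cohomological degree counted in $t$. For any $W$, a sheaf killed by $W$ is a factorization with $D=0$.

We use the following standard facts [BDFIK, §2], [BFK, §3], [H1, §4]. Every factorization has a finite left resolution by factorizations whose underlying sheaves are locally free. It also has a finite right resolution by factorizations whose underlying sheaves are injective. Totalizing these resolutions defines exact functors $\phi^*$, $\otimes$ and $\phi_*$ on the categories $\mathrm{MF}$; potentials add under $\otimes$. Coherence is preserved by $\phi^*$, by $\otimes$, and by $\phi_*$ for proper $\phi$.

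**Lemma 2.1.**

(a) *The projection formula holds. Base change holds for cartesian squares of smooth varieties whose fibre product has the expected dimension.*

(b) *Suppose $W$ vanishes on a closed subscheme $S\subset M$. Then totalization is an exact functor $D^b\mathrm{Coh}(S)\to\mathrm{MF}(M,W)$, compatible with proper direct images.*

(c) *Consider even coherent sheaves, each killed by its potential. Their tensor product in $\mathrm{MF}$ is a finite iterated extension of the sheaves $t^{-j}\mathrm{Tor}_j$, with $D=0$. The same holds for the inverse image of one such sheaf.*

*Proof.* The three functors are defined on bounded complexes of factorizations, before totalization. Forgetting $D$ turns them into the usual derived functors. A quasi-isomorphism of bounded complexes becomes an isomorphism after totalization. So (a) and (b) follow from the same statements for sheaves; the squares in (a) are Tor-independent.

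For (c), filter the complex by its truncations before totalizing. The operator induced by $D$ on $\mathrm{Tor}_j$ is odd and $\mathrm{Tor}_j$ is even, so this operator vanishes. ∎

**Lemma 2.2.** *Let $E$ be a vector bundle of rank $r$ on $M$. Let $s\in\Gamma(E)$ and $s'\in\Gamma(E^*)$ be regular sections of degrees $q^2$ and $q^{-2}t^2$, with $\langle s,s'\rangle=W$. Then in $\mathrm{MF}(M,W)$*
$$\mathcal O_{\{s'=0\}}\cong(q^{-2}t)^r\det E\otimes\mathcal O_{\{s=0\}} .$$

*Proof.* Let $\partial$ be contraction with $s'$. Consider the Koszul factorization
$$K=\bigoplus_j(q^{-2}t)^j\Lambda^jE,\qquad D=s\wedge{}+\partial .$$
Its bottom term maps onto the left side and its top term maps onto the right side. Both maps are morphisms of factorizations.

The kernel of the first map is filtered by the subfactorizations $\partial\Lambda^{j+1}E\oplus\bigoplus_{i>j}\Lambda^iE$, for $j\ge0$. Since $s'$ is regular, each successive quotient has two terms, and $D$ maps one isomorphically onto the other. Such a factorization is contractible, so the first map is an isomorphism in $\mathrm{MF}$. Exchanging the roles of $\partial$ and $s\wedge{}$ proves the same for the second. ∎

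## 3. Convolution and Knörrer reduction

### 3.1. Generators of the braid group

Let $\mathcal X_\ell=\mathfrak g\times\tilde{\mathcal N}^\ell$. Write points of $\mathcal X_2$ as $(X;Y,F;Y',F')$ and put $W=\mathrm{Tr}\,X(Y'-Y)$. The convolution on $\mathrm{MF}(\mathcal X_2,W)$ is
$$\mathcal F\star\mathcal G=\pi_{13*}(\pi_{12}^*\mathcal F\otimes\pi_{23}^*\mathcal G),\qquad \pi_{ij}:\mathcal X_3\to\mathcal X_2 .$$
By Lemma 2.1(a) it is associative, with unit $\mathcal C_\parallel=\mathcal O_{\{F=F',\,Y=Y'\}}$.

Write $F\sim_iF'$ if $F_j=F'_j$ for all $j\ne i$. The crossings are
$$\mathcal C^{(i)}_-=\mathcal O_{\{F\sim_iF',\ Y=Y'\}},\qquad \mathcal C^{(i)}_+=q^2t^{-2}L_i\,L_{i+1}'^{-1}\otimes\mathcal C^{(i)}_- .$$
For a word $\beta$ in the $\sigma_i^{\pm1}$, let $\mathcal C_\beta$ be the convolution of the corresponding crossings.

The reduced space is $\overline{\mathcal X}=\tilde{\mathfrak g}\times\tilde{\mathcal N}$, with points $(X,F;Y,F')$ and potential $\overline W=\mathrm{Tr}\,XY$. Let $j_e:\Delta\to\overline{\mathcal X}$ be the inclusion of the locus $F=F'$, and put
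$$\overline{\mathcal C}_\parallel=t^d\omega\otimes\mathcal O_\Delta .$$
Let $j^x:\widetilde{\mathcal X}\to\mathcal X_2$ be the inclusion of the locus $X\in\mathfrak b_F$. Let $\pi_y:\widetilde{\mathcal X}\to\overline{\mathcal X}$ send a point to $(X,F;Y',F')$. The Knörrer functor is
$$\Phi=q^{-2d}\,j^x_*\pi_y^*:\ \mathrm{MF}(\overline{\mathcal X},\overline W)\to\mathrm{MF}(\mathcal X_2,W).$$

### 3.2. The correspondences $Z_i$

Suppose $F\sim_iF'$. The plane $U=F_{i+1}/F_{i-1}$ contains the lines $L_i$ and $L'_i$, with quotients $L_{i+1}$ and $L'_{i+1}$. In particular $L_iL_{i+1}\cong L'_iL'_{i+1}$. The natural map $\delta:L'_i\to L_{i+1}$ cuts out the divisor $F=F'$.

Let $Z_i\subset\mathrm{St}$ consist of the triples with $F\sim_iF'$ for which $X$ acts on $U$ as a scalar plus a map
$$e:\ U/L_i\to L'_i .$$
It is a vector bundle over $\{F\sim_iF'\}$, hence smooth, and it has dimension $n^2$. The following properties are linear algebra in the plane $U$.

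- **(Z1)** The scalar is $x_i=x'_{i+1}$, and $x_{i+1}=x'_i$. The map $e-\mathrm{tr}\,e$ kills $L'_i$ and has image in $L_i$. Hence $Z_i$ is symmetric in $F$ and $F'$.
- **(Z2)** Consider the $\mathbb P^1$-bundle $\{F\sim_iF',\ X\in\mathfrak b_{F'}\}$ over $\tilde{\mathfrak g}$. In it, $Z_i$ is the divisor of the section $f:L_i\to L'_i$ induced by $X-x'_{i+1}$. This divisor has degree one on the fibres.
- **(Z3)** If $x_i\neq x_{i+1}$, then $F'$ is determined by $(X,F)$: it exchanges the two eigenlines in $U$.
- **(Z4)** Let $F$ be the flag of a basis $\varepsilon_1,\dots,\varepsilon_n$. Let $F'$ be the flag of the basis in which $\varepsilon_i$ is replaced by $\varepsilon_i+a\varepsilon_{i+1}$. For $X\in\mathfrak b_F$ the equation of $Z_i$ is $x_{i+1}-x_i=aX_{i,i+1}$.

Write points of $Z_i\times\tilde{\mathcal N}$ as $(X,F,F';Y,F'')$. Let $\rho_1,\rho_2:Z_i\times\tilde{\mathcal N}\to\overline{\mathcal X}$ forget $F'$ and $F$ respectively. Define endofunctors of $\mathrm{MF}(\overline{\mathcal X},\overline W)$ by
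$$T_i^\pm\mathcal F=\rho_{1*}(\mathcal K_i^\pm\otimes\rho_2^*\mathcal F),\qquad \mathcal K_i^-=q^{-2}t\,L_i^{-1}L'_i,\qquad \mathcal K_i^+=t^{-1}L'_i\,L_{i+1}'^{-1}.$$

### 3.3. Reduced and non-reduced crossings

**Proposition 3.1.** *We have $\mathcal C_\parallel\cong\Phi(\overline{\mathcal C}_\parallel)$ and $\mathcal C_\pm^{(i)}\star\Phi(\mathcal F)\cong\Phi(T_i^\pm\mathcal F)$.*

*Proof.* On the locus $F=F'$ in $\mathcal X_2$, the potential is the pairing of $X\bmod\mathfrak b_F$ with $Y'-Y\in\mathfrak n_F$. The first claim is Lemma 2.2 with $E=\mathfrak g/\mathfrak b_F$.

For the second claim, write points of $\mathcal X_3$ as $(X;Y,F;Y',F';Y'',F'')$. By the projection formula, the convolution is $q^{-2d}$ times a direct image from the locus $X\in\mathfrak b_{F'}$. The object pushed forward is the restriction of $\pi_{12}^*\mathcal C^{(i)}_\pm$, tensored with the pull-back of $\mathcal F$ along $(X,F';Y'',F'')$.

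This restriction has no higher Tor, because $X$ is a free coordinate on the support of $\mathcal C^{(i)}_\pm$. Its potential is $-\mathrm{Tr}\,XY$, which does not involve $Y'$. So we may first push forward along the map that forgets $Y'$.

That map embeds the support, where $Y'=Y$, into the smooth variety
$$A=\{(X,Y,F,F',Y'',F''):\ F\sim_iF',\ X\in\mathfrak b_{F'},\ Y\in\mathfrak n_F,\ Y''\in\mathfrak n_{F''}\}.$$
The image is the locus $Y\in\mathfrak n_{F'}$. On $A$, the operator $Y$ acts on $U$ through a map $y:L_{i+1}\to L_i$. It lies in $\mathfrak n_{F'}$ exactly when it kills $L'_i\subset U$, so the image is the divisor $y\delta=0$. Moreover
$$\mathrm{Tr}\,XY=\mathrm{Tr}_U\big((X-x'_{i+1})Y\big)=f\cdot y\delta .$$
Lemma 2.2 with $r=1$ therefore gives
$$\mathcal O_{\{y\delta=0\}}\cong q^{-2}t\,L_i^{-1}L'_i\otimes\mathcal O_{\{f=0\}} .$$
Thus the crossing is replaced by the line bundle $\mathcal K_i^\pm$ on $\{f=0\}$. By (Z2), $\{f=0\}$ is the fibre product of $\rho_1$ and $\pi_y$. Base change along $\pi_y$ now gives $\Phi(T_i^\pm\mathcal F)$. ∎

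For a word $\beta=\sigma_{i_1}^{\epsilon_1}\cdots\sigma_{i_\ell}^{\epsilon_\ell}$ put
$$\overline{\mathcal C}_\beta=T_{i_1}^{\epsilon_1}\cdots T_{i_\ell}^{\epsilon_\ell}\,\overline{\mathcal C}_\parallel .$$
This object is coherent, and $\Phi(\overline{\mathcal C}_\beta)\cong\mathcal C_\beta$ by Proposition 3.1.

**Theorem 3.2.** *The functors $T_i^+$ and $T_i^-$ are mutually inverse and satisfy the braid relations. Hence $\overline{\mathcal C}_\beta$ and $\mathcal C_\beta$ depend only on the element $\beta\in\mathfrak{Br}_n$.*

The proof occupies Sections 4 and 5.

### 3.4. Comparison with the original definitions

This subsection only matches notation and is not used later.

Fixing the flags gives $[\overline{\mathcal X}/G]=[\mathfrak b\times G\times\mathfrak n/B^2]$. This is the reduced space of [OR], and $j_e$ is the locus $g=1$. Our $W$ differs from theirs by a sign, which $X\mapsto-X$ removes.

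A factorization that is equivariant up to homotopy in their sense is a strictly equivariant differential on a Chevalley–Eilenberg resolution. Their functor $\mathrm{CE}_{\mathfrak n}(-)^T$ computes derived $B$-invariants, that is, the direct image along the flag variety. So $\star$ is their convolution, and $\Phi$ is their Knörrer functor up to a shift.

To compare generators, let
$$\widehat Z_i=\{(X,F;Y,F')\in\overline{\mathcal X}:(X,F,F')\in Z_i\},$$
and let $\mathfrak p_i$ be the stabilizer of the spaces $F_j$ with $j\ne i$. The definitions give
$$\overline{\mathcal C}_{\sigma_i}=t^{d-1}\det(\mathfrak g/\mathfrak p_i)\otimes\mathcal O_{\widehat Z_i},\qquad \overline{\mathcal C}_{\sigma_i^{-1}}=q^{-2}t^2L_i^{-1}L'_{i+1}\otimes\overline{\mathcal C}_{\sigma_i}.$$

For $n=2$, (Z4) shows that $\widehat Z_1$ has the equation $g_{11}(x_{11}-x_{22})+g_{21}x_{12}=0$. By the proof of Lemma 2.2, its structure sheaf is the rank one Koszul factorization chosen for the positive crossing in [OR, §7.3]. For larger $n$ we obtain its induction. The factor $t^{d-1}\det(\mathfrak g/\mathfrak p_i)$ is the top term of the Koszul complex through which [OR] induces. The factor $L_i^{-1}L'_{i+1}$ is their twist $\langle-\chi_1,\chi_2\rangle$.

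Thus $\mathcal C_\beta$ is their object. So is $\overline{\mathcal C}_\beta$, because $\Phi$ is fully faithful on coherent factorizations by Knörrer periodicity [H2].

## 4. Two strands

### 4.1. General method of the proof

Let $\mathrm{pr}_1,\mathrm{pr}_2:\tilde{\mathfrak g}\times\tilde{\mathfrak g}\times\tilde{\mathcal N}\to\overline{\mathcal X}$ be the projections. The two pull-backs of $\overline W$ agree on $\mathrm{St}\times\tilde{\mathcal N}$. By Lemma 2.1(b), every $K\in D^b\mathrm{Coh}(\mathrm{St})$ therefore defines a functor
$$T_K\mathcal F=\mathrm{pr}_{1*}(K\otimes\mathrm{pr}_2^*\mathcal F).$$
The structure sheaf of the diagonal gives the identity, and $\mathcal K_i^\pm$ gives $T_i^\pm$.

For $\mathbf i=(i_1,\dots,i_\ell)$, let $Z_{\mathbf i}$ be the scheme of chains $(X,F^0,\dots,F^\ell)$ with $(X,F^{m-1},F^m)\in Z_{i_m}$ for all $m$. Let $\mu:Z_{\mathbf i}\to\mathrm{St}$ remember $(X,F^0,F^\ell)$.

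Suppose that $\dim Z_{\mathbf i}=n^2$. Then $Z_{\mathbf i}$ is a proper intersection of $\ell$ smooth subvarieties of $\tilde{\mathfrak g}^{\ell+1}$, so no higher Tor appears. Lemma 2.1 gives
$$T_{i_1}^{\epsilon_1}\cdots T_{i_\ell}^{\epsilon_\ell}\cong T_K,\qquad K=R\mu_*\big(\mathcal K_{i_1}^{\epsilon_1}\otimes\dots\otimes\mathcal K_{i_\ell}^{\epsilon_\ell}\big).\tag{4.1}$$
It remains to compute these direct images of ordinary sheaves.

### 4.2. Inversion of the elementary braid

**Proposition 4.1.** $T_i^+T_i^-\cong\mathrm{id}\cong T_i^-T_i^+$.

*Proof.* Write points of $Z_{(i,i)}$ as $(X,F,F',F'')$, and let $e$ be the map attached to $(X,F,F')\in Z_i$. By (Z1) and (Z2), the condition on $F''$ says that $e$ kills $L''_i$.

So $Z_{(i,i)}$ is the divisor $e\,\delta''=0$ in a $\mathbb P^1$-bundle over $Z_i$, where $\delta'':L''_i\to L_{i+1}$ is the natural map. It has dimension $n^2$, and there is an exact sequence
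$$0\to\mathcal O_{\{e=0\}}\otimes L''_iL_{i+1}^{-1}\to\mathcal O_{Z_{(i,i)}}\to\mathcal O_{\{F''=F\}}\to0 .$$
We tensor it with the line bundle in (4.1). For the two orders this bundle is
$$q^{-2}L_{i+1}'^{-1}L''_i\qquad\text{or}\qquad q^{-2}L_i^{-1}L'_i\,L''_iL_{i+1}''^{-1}.$$
Both have degree $-1$ along the line of flags $F'$.

Where $e=0$, the operator $X$ is scalar on $U$ and $F'$ is unconstrained. Hence the first term of the sequence has zero direct image.

The locus $F''=F$ is $Z_i$, and $\mu$ maps it to the diagonal $\tilde{\mathfrak g}\subset\mathrm{St}$. On this locus both line bundles equal $q^{-2}L'_iL_{i+1}^{-1}=\mathcal O(R)$, where $R\subset Z_i$ is the divisor $e=0$. As before, $\mathcal O(R)|_R$ has zero direct image. Therefore
$$R\mu_*\mathcal O_{Z_i}(R)=R\mu_*\mathcal O_{Z_i}=\mathcal O_{\tilde{\mathfrak g}} .$$
The last equality holds because $Z_i$ is a divisor of fibre degree one in a $\mathbb P^1$-bundle, by (Z1) and (Z2). ∎

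## 5. Three strands

In this section $\mathbf i$ is $(i,i+1,i)$, or $(i+1,i,i+1)$, or $(i,j)$ with $|i-j|>1$.

### 5.1. Normality

**Lemma 5.1.** *The scheme $Z_{\mathbf i}$ is a normal irreducible variety of dimension $n^2$.*

*Proof.* By $G$-equivariance we may fix $F^0$ to be the standard flag. We obtain a closed subscheme $Z\subset\mathfrak b\times\mathrm{BS}$, where $\mathrm{BS}$ is the projective variety of chains $F^0\sim_{i_1}F^1\sim_{i_2}\cdots$. It is preserved by $B$ and by scaling $X$. Scaling contracts it onto $0\times\mathrm{BS}$, so it is connected.

The non-normal locus is closed and invariant. If it is nonempty, it meets $0\times\mathrm{BS}$, and Borel's fixed point theorem gives a $B$-fixed point in it. The only $B$-fixed chain has all its flags equal to $F^0$. So it suffices to examine one chart, obtained by successive changes of basis as in (Z4), with parameters $a,b,c$.

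Such a change of basis adds a multiple of column $i+1$ to column $i$, and subtracts the same multiple of row $i$ from row $i+1$. On $Z_i$ it exchanges two diagonal entries. Number the three relevant basis vectors $1,2,3$.

For the word $(1,2,1)$ the equations are
$$x_2-x_1=aX_{12},\qquad x_3-x_1=b(X_{23}-aX_{13}),\qquad x_3-x_2=c(X_{12}+bX_{13}).$$
Eliminating $x_2$ and $x_3$ leaves
$$(a+c)(X_{12}+bX_{13})=bX_{23}.$$
For the word $(2,1,2)$ the equations are
$$x_3-x_2=aX_{23},\qquad x_3-x_1=b(X_{12}+aX_{13}),\qquad x_2-x_1=c(X_{23}-bX_{13}),$$
and they leave
$$(a+c)(X_{23}-bX_{13})=bX_{12}.$$
In both cases the chart is the product of an affine space with the normal cone $z_1z_2=z_3z_4$. For the word $(i,j)$ the two equations eliminate $x_{i+1}$ and $x_{j+1}$, and the chart is an affine space.

Thus $Z$ is normal and connected, hence irreducible. The charts have dimension $\dim\mathfrak b$, so $\dim Z_{\mathbf i}=n^2$. ∎

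### 5.2. End of the proof of Theorem 3.2

Let $w=s_{i_1}\cdots s_{i_\ell}$ be the permutation of the word $\mathbf i$. Over regular semisimple $X$, a flag is an ordering of the eigenlines, and $w$ permutes these orderings. Let $\Gamma_w\subset\mathrm{St}$ be the closure of the graph of this action.

By (Z3) and Lemma 5.1, the map $\mu$ is a proper birational map from a normal variety onto $\Gamma_w$. Hence $\mu_*\mathcal O$ is the integral closure of $\mathcal O_{\Gamma_w}$ in its function field. This equivariant sheaf depends only on $w$.

The higher direct images vanish. Indeed, a chain is determined by its two ends and the line $F^1_{i_1}/F^0_{i_1-1}$. So $Z_{\mathbf i}$ is a closed subscheme of a $\mathbb P^1$-bundle over $\mathrm{St}$. For such a subscheme, $R^1\mu_*\mathcal O$ is a quotient of the first direct image of the structure sheaf of the bundle, which is zero. There is nothing in higher degrees.

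Finally put $\theta=\bigotimes_j(\det F_j)^{-1}$. Then $\mathcal K_i^-=q^{-2}t\,\theta\,\theta'^{-1}$, so the product of the bundles $\mathcal K^-_{i_m}$ telescopes to
$$(q^{-2}t)^\ell\,\theta(F^0)\,\theta(F^\ell)^{-1}.$$
This is pulled back from $\mathrm{St}$. For the all-negative signs, the kernel (4.1) therefore depends only on $w$. So the functors $T_i^-$ satisfy the cubic and the commuting relations. Together with Proposition 4.1 this proves Theorem 3.2. ∎

## 6. Link invariant

### 6.1. Geometry of $\mathrm{Hilb}^{free}_{1,n}$

For a variety $M$ that carries matrices $X$ and $Y$, let $M^{st}\subset M\times V$ be the stable locus. The torus $T_{sc}$ acts trivially on $v$. We have $\mathrm{Hilb}^{free}_{1,n}=[\Delta^{st}/G]$. Put $V^\circ=V/F_1$, and mark the data induced on $V^\circ$ with a circle.

**Proposition 6.1.** *The map $p:\mathrm{Hilb}^{free}_{1,n}\to\mathrm{Hilb}^{free}_{1,n-1}\times\mathbb C$ given by $(V^\circ,x_1)$ is a $\mathbb P^{n-1}$-bundle with $\mathcal O(1)=L_1$. For $n\geq2$,*
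$$p_*\mathcal O=\mathcal O,\qquad p_*L_1^{-r}=0\quad(0<r<n),\qquad p_*L_1^{-n}=t^{1-n}(\det V^\circ)^{-1}.$$

*Proof.* On the base consider the map
$$\psi^\circ:\ q^2V^\circ\oplus q^{-2}t^2V^\circ\oplus\mathcal O\to V^\circ,\qquad (u,u',c)\mapsto(X^\circ-x_1)u+Y^\circ u'+cv^\circ .$$
Its image contains $v^\circ$ and is preserved by $X^\circ-x_1$ and $Y^\circ$, so it is onto. Its kernel $\mathcal E$ is a bundle of rank $n$, with $\det\mathcal E=t^{2(n-1)}\det V^\circ$.

Take a point of $\Delta\times V$ over a given point of the base. The operators $X-x_1$ and $Y$ kill $F_1$. So the same formula defines a lift $\psi$ of $\psi^\circ$ with values in $V$, and giving $\psi$ is equivalent to giving $(X,Y,v)$.

The space $V_0=\mathbb C\langle X,Y\rangle v$ maps onto $V^\circ$. Hence
$$\mathrm{im}\,\psi=(X-x_1)V_0+YV_0+\mathbb Cv=V_0 .$$
Thus the point is stable exactly when $\psi$ is onto. In that case $V$ is the quotient of the source of $\psi$ by a hyperplane in $\mathcal E$, and $F_1$ is the corresponding quotient of $\mathcal E$. Every hyperplane occurs, and the construction works in families.

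So $p$ is the bundle of rank one quotients of $\mathcal E$. The formulas follow, since $Rp_*\mathcal O(-n)=(\det\mathcal E)^{-1}[1-n]$. ∎

By induction, $\mathrm{Hilb}^{free}_{1,n}$ is a smooth variety, projective over $\mathrm{Spec}\,\mathbb C[x_1,\dots,x_n]$.

### 6.2. Braid complex on $\mathrm{Hilb}^{free}_{1,n}$

The complex $\mathbb S_\beta$ is $j_e^*\overline{\mathcal C}_\beta$, pulled back to $\Delta^{st}$ and descended to the quotient. For $\mathcal F\in\mathrm{MF}(M,0)$ put
$$h^k(M,\mathcal F)=\mathbb H(M^{st},\ \mathcal F\otimes\Lambda^k\mathcal B)^G .$$
Then $\mathbb H^k(\beta)=h^k(\Delta,j_e^*\overline{\mathcal C}_\beta)$.

The functor $h^k$ turns triangles into long exact sequences. If a map $\phi:M\to M'$ preserves $X$ and $Y$, then it preserves stability, and so $h^k(M',\phi_*\mathcal F)=h^k(M,\mathcal F)$.

### 6.3. Conjugation

**Proposition 6.2.** *The space $\mathbb H^k(\beta)$ depends only on the conjugacy class of $\beta$.*

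*Proof.* The diagonal $\mathrm{cl}:\mathcal X_1\to\mathcal X_2$ meets $\widetilde{\mathcal X}$ transversally in $\Delta$. By base change,
$$\mathbb H^k(\beta)=q^{2d}\,h^k(\mathcal X_1,\mathrm{cl}^*\mathcal C_\beta).$$
Let $\mathcal C=\mathcal C_\pm^{(i)}$. Let $\mathrm{sw}$ exchange the two factors $\tilde{\mathcal N}$ of $\mathcal X_2$, and put
$$\mathcal G=\mathcal C\otimes\mathrm{sw}^*\mathcal C_\beta\in\mathrm{MF}(\mathcal X_2,0).$$
Base change shows that $\mathrm{cl}^*(\mathcal C\star\mathcal C_\beta)$ and $\mathrm{cl}^*(\mathcal C_\beta\star\mathcal C)$ are the direct images of $\mathcal G$ under the two projections $\mathcal X_2\to\mathcal X_1$.

Up to the common shift, $\mathbb H^k(\sigma_i^{\pm1}\beta)$ and $\mathbb H^k(\beta\sigma_i^{\pm1})$ are therefore the invariant hypercohomology of $\mathcal G\otimes\Lambda^k\mathcal B$ on two open sets. On the first $(X,Y,v)$ is stable, and on the second $(X,Y',v)$ is stable.

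Represent $\mathcal C_\beta$ by a locally free factorization. Then the underlying sheaf of $\mathcal G$ is supported on $Y=Y'$, where the two open sets coincide. ∎

### 6.4. Markov moves

Let $n\ge2$ and $\gamma\in\mathfrak{Br}_{n-1}$. Let $\beta=1\boxtimes\gamma\in\mathfrak{Br}_n$ be obtained from $\gamma$ by $\sigma_i\mapsto\sigma_{i+1}$.

**Proposition 6.3.** $\mathbb H^k(\sigma_1\beta)\cong\mathbb H^k(\gamma)$ *and* $\mathbb H^k(\sigma_1^{-1}\beta)\cong q^{-2}\,\mathbb H^{k-1}(\gamma)$.

*Proof.* **Step 1: the idle strand.** Let $\iota:P\to\overline{\mathcal X}$ be the inclusion of the locus $F_1=F'_1$. It is the zero scheme of the tautological section $s$ of $N=\mathrm{Hom}(F_1,V/F'_1)$, which has rank $n-1$.

Passing to $V^\circ$ gives a smooth morphism $p$ from $[P/G]$ to the stack $[\overline{\mathcal X}/G]$ of rank $n-1$, compatible with the potentials. After fixing the line $F_1$, it is a smooth morphism of varieties, equivariant for the stabilizer of that line. We claim that
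$$\overline{\mathcal C}_\beta\cong t^{n-1}\,\iota_*(\det N\otimes p^*\overline{\mathcal C}_\gamma).\tag{6.1}$$

For the empty word this holds because $\Delta$ is the preimage of the diagonal of rank $n-1$, and $\omega=\det N\otimes p^*\omega$ on it.

For $i\ge1$, the correspondence defining $T_{i+1}^\pm$ moves neither $F_1$ nor the flag attached to $Y$. Its part over $P$ is smooth of codimension $n-1$. This part is the pull-back under $p$ of the correspondence defining $T_i^\pm$ in rank $n-1$, with the same line bundle. So (6.1) follows by base change and induction on the length of $\gamma$.

**Step 2: closing the crossing.** The variety $\rho_1^{-1}(\Delta)\subset Z_1\times\tilde{\mathcal N}$ is smooth of the expected dimension. By (Z1), $\rho_2$ maps it isomorphically onto
$$\widehat Z=\{(X,F;Y,F')\in\overline{\mathcal X}:(X,F,F')\in Z_1\}.$$
Let $\mathcal M^\pm$ be the line bundle on $\widehat Z$ that corresponds to $\mathcal K_1^\pm$. Since $\overline W$ vanishes on $\widehat Z$, we may regard $\mathcal M^\pm$ as a factorization of $-\overline W$ on $\overline{\mathcal X}$. Base change, the projection formula and (6.1) give
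$$\mathbb H^k(\sigma_1^{\pm1}\beta)=h^k(\overline{\mathcal X},\ \mathcal M^\pm\otimes\overline{\mathcal C}_\beta)=t^{n-1}h^k(P,\ \iota^*\mathcal M^\pm\otimes\det N\otimes p^*\overline{\mathcal C}_\gamma).\tag{6.2}$$

The sheaves $\mathrm{Tor}_j(\mathcal O_P,\mathcal M^\pm)$ are computed by the Koszul complex of $s$ on $\widehat Z$. There $F_1\subset F'_2$, so $s$ takes values in the line subbundle $\mathrm{Hom}(F_1,F'_2/F'_1)$. As a section of this subbundle it cuts out the divisor $F=F'$. By (Z4) that divisor is
$$\Delta_{12}=\{x_1=x_2\}\subset\Delta .$$
The quotient of $N$ by the line subbundle is $N_0=\mathrm{Hom}(L_1,V/F_2)$, of rank $n-2$. Locally $s$ has the form $(s_1,0,\dots,0)$, so
$$\mathrm{Tor}_j(\mathcal O_P,\mathcal M^\pm)=\Lambda^jN_0^*\otimes\mathcal M^\pm|_{\Delta_{12}},\qquad 0\le j\le n-2 .$$
By Lemma 2.1(c), $\iota^*\mathcal M^\pm$ is an iterated extension of these sheaves, shifted by $t^{-j}$.

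On $\Delta_{12}$ we have
$$\mathcal M^+=t^{-1}L_1L_2^{-1},\qquad \mathcal M^-=q^{-2}t\,\mathcal O,\qquad \det N=L_1^{-1}L_2\det N_0 .$$
Put $m=n-2-j$. Then the complex computing (6.2) is an iterated extension of the complexes
$$R\Gamma\big(\Delta_{12}^{st}/G,\ \ p^*\mathbb S_\gamma\otimes\mathcal A^\pm_m\otimes\Lambda^k\mathcal B\big),\qquad 0\le m\le n-2,$$
where
$$\mathcal A_m^+=t^m\Lambda^m(V/F_2)\otimes L_1^{-m},\qquad \mathcal A_m^-=q^{-2}t^{m+2}\Lambda^m(V/F_2)\otimes L_2\,L_1^{-m-1}.$$

**Step 3: the projective bundle.** By Proposition 6.1, $\Delta_{12}^{st}/G$ is a $\mathbb P^{n-1}$-bundle over $\mathrm{Hilb}^{free}_{1,n-1}$. The bundles $V/F_2$ and $L_2$ come from the base. We refine the extension by the exact sequence
$$0\to\Lambda^k\mathcal B^\circ\to\Lambda^k\mathcal B\to t^{-1}L_1^{-1}\otimes\Lambda^{k-1}\mathcal B^\circ\to0 .$$
Every piece is now a pull-back from the base, tensored with some $L_1^{-r}$. The pieces with $0<r<n$ have no cohomology.

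For the positive crossing, $0\le r\le n-1$. Exactly one piece has $r=0$, namely $p^*(\mathbb S_\gamma\otimes\Lambda^k\mathcal B^\circ)$. Its cohomology is $\mathbb H^k(\gamma)$.

For the negative crossing, $1\le r\le n$. Exactly one piece has $r=n$, namely
$$q^{-2}t^{n-1}\det V^\circ\otimes L_1^{-n}\otimes p^*(\mathbb S_\gamma\otimes\Lambda^{k-1}\mathcal B^\circ).$$
By Proposition 6.1 its cohomology is $q^{-2}\mathbb H^{k-1}(\gamma)$.

Only one piece survives in each case, so there is no extension problem. ∎

### 6.5. Proof of Theorem 1.1

By Markov's theorem [KT, Chapter 2], two braids have isotopic closures exactly when they are related by conjugations and by the moves
$$\gamma\longleftrightarrow\sigma_1^{\pm1}(1\boxtimes\gamma).$$
The usual statement adds the last strand; conjugation by half twists converts it into this form.

By Theorem 3.2 and Proposition 6.2, $\mathcal H(\beta)$ depends only on the conjugacy class of $\beta$. The positive move changes neither $n-\mathrm{wr}$ nor $\mathbb H^\bullet$. The negative move raises $n-\mathrm{wr}$ by two. In the definition of $\mathcal H^k$ this raises the upper index by one and contributes a factor $q^2$. By Proposition 6.3 these changes cancel those in $\mathbb H^\bullet$. ∎

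## 7. Connections with other knot invariants

### 7.1. Unknot

For $n=1$ we have $\mathrm{Hilb}^{free}_{1,1}=\mathbb C$ and $\mathbb S_1=\mathcal O$. Thus $\mathcal H^0=q\,\mathbb C[x]$ and $\mathcal H^2=qt^{-1}\mathbb C[x]$, and the other $\mathcal H^k$ vanish. This is the value of the unknot in Theorem 1.2.

### 7.2. Proof of Theorem 1.2

The complex $\mathbb S_\beta$ is coherent, and $\mathrm{Hilb}^{free}_{1,n}$ is projective over $\mathbb C^n$. So $\mathbb H^k(\beta)$ is a finitely generated graded $\mathbb C[x_1,\dots,x_n]$-module. Each $q$-degree is therefore finite dimensional, and $\chi$ is a well-defined Laurent series in $q$.

Let $S$ be the divisor $\delta f=0$ in the $\mathbb P^1$-bundle of (Z2). It is the locus where $X$ preserves $F$, so it lies in $\mathrm{St}$. Its components are $Z_i$ and the diagonal $\tilde{\mathfrak g}$.

Put $\mathcal L=L_i^{-1}L'_i|_S$. Multiplication by $\delta$ and by $f$ gives two exact sequences
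$$0\to t\,\mathcal K_i^+\to\mathcal L\to\mathcal O_{\tilde{\mathfrak g}}\to0,\qquad 0\to q^2\mathcal O_{\tilde{\mathfrak g}}\to\mathcal L\to q^2t^{-1}\mathcal K_i^-\to0 .$$
Apply these kernels to $\overline{\mathcal C}_\beta$ and take Euler characteristics, so that $t=-1$. We find that $\eta(\beta)=\sum_ma^{2m}\chi(\mathbb H^m(\beta))$ satisfies
$$\eta(\sigma_i\beta)-q^2\eta(\sigma_i^{-1}\beta)=(1-q^2)\,\eta(\beta).$$
Since $\chi(\beta)=q^{\,n-\mathrm{wr}(\beta)}a^{\,\mathrm{wr}(\beta)-n+1}\eta(\beta)$, this is the stated skein relation. A link invariant satisfying this relation on closed braids is determined by its value on the unknot. ∎

### 7.3. Support

For completeness we recall the argument of [OR] that the cohomology of $\mathbb S_\beta$ lives on the ordinary nested Hilbert scheme.

Locally, $\overline{\mathcal C}_\beta$ is a matrix factorization of finite rank. For any vector field $\xi$ we have $\xi(\overline W)=\xi(D)D+D\,\xi(D)$, so $\xi(\overline W)$ is null-homotopic. Let $\xi$ be the action of $u\in\mathfrak g$ on the factor $\tilde{\mathcal N}$ alone. Then $\xi(\overline W)=\mathrm{Tr}(u[Y,X])$. Hence the entries of $[X,Y]$ annihilate the cohomology sheaves of $\mathbb S_\beta$.
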